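\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.5em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proofheading}[1]{\par\vspace{0.3\baselineskip}\noindent\textbf{#1}\enspace}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
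\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mc}{M_\phi^{\mathrm{crit}}}

\title[The Rajchman modulus of critical chaos]{The Rajchman Modulus of Critical Gaussian Multiplicative Chaos on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(M\) be the critical Gaussian multiplicative chaos of a log-correlated field on the circle with smooth covariance remainder, and let \(\cR(n)=\sup_{|m|\geq n}|\widehat M(m)|/M(\T)\). We prove an almost-sure invariance principle for \(\cR\): for all large \(n\) it follows one spectrally positive Cauchy process with an explicit drift, read at time \((\pi\log n)^{-1/2}\) up to a relative error that is a negative power of \(\log n\). The same holds for the largest coefficient in the annulus \(n\leq m\leq2n\). It follows that
\[
\mathcal X_n=\sqrt{\pi\log n}\;\cR(n)-\log\log n
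\]
converges in law to a shifted Landau variable independent of the field, and that
\[
\liminf_{n\to\infty}\bigl(\mathcal X_n+\log\log\log\log n\bigr)=\kappa
\qquad\text{almost surely},
\]
where \(\kappa\) is an explicit Bessel integral. The Rajchman property and the upper integral test of Cai, Chen, Fang and Guo are also consequences.

The proof identifies the largest coefficient with an Orlicz norm of the cell masses. Williams' decomposition of the rooted Bessel path then shows that the increments of this norm across scales are close to independent stable variables of index one.
\end{abstract}
\maketitle

\section{Introduction and main result}
\label{sec:introduction}

\subsection{The rate problem and the main theorem}

A finite measure \(\mu\) on \(\T=\mathbb R/(2\pi\mathbb Z)\) is \emph{Rajchman} if its coefficients \(\widehat\mu(n)=\int e^{in\theta}\mu(\dd\theta)\) tend to zero. Cai, Chen, Fang and Guo \cite{CCFG1} showed that the critical chaos of the canonical circle field has this property almost surely. Equivalently, the supremum of its coefficients beyond frequency \(n\) decreases to zero. In this paper we describe the trajectory of that supremum.

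Let \(\phi\) be a centered generalized Gaussian field on \(\T\) with
\begin{equation}
\label{eq:covariance}
\E[\phi(\theta)\phi(\theta')]
=\log\frac1{|e^{i\theta}-e^{i\theta'}|}+f(\theta,\theta'),
\qquad f\in C^\infty(\T^2).
\end{equation}
The canonical field is the case \(f=0\). Let \(\phi_\varepsilon\) be the convolution of \(\phi\) with a smooth, nonnegative, compactly supported mollifier at scale \(\varepsilon\). The critical chaos is the weak limit in probability
\[
\Mc(\dd\theta)=\lim_{\varepsilon\downarrow0}\sqrt{\log(1/\varepsilon)}\,
e^{\sqrt2\phi_\varepsilon(\theta)-\E[\phi_\varepsilon(\theta)^2]}\,\dd\theta .
\]

\begin{definition}
The \emph{Rajchman modulus} and the \emph{annular maximum} are
\[
\cR(n)=\sup_{|m|\geq n}\frac{|\widehat{\Mc}(m)|}{\Mc(\T)},
\qquad
\cR^\circ(n)=\max_{n\leq m\leq2n}\frac{|\widehat{\Mc}(m)|}{\Mc(\T)}.
\]
\end{definition}

\begin{definition}
A \emph{spectrally positive Cauchy process} is a L\'evy process \((S(a))_{a\geq0}\) with \(\E e^{-sS(a)}=e^{as\log s}\) for \(s>0\). The law of \(S(1)\) is the \emph{Landau distribution}, and \(\cL\) denotes a variable with this law.
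\end{definition}

The L\'evy measure of \(S\) is \(x^{-2}\dd x\) on \((0,\infty)\). The variable \(S(a)\) has the law of \(a(\cL+\log a)\), and \(\PP(\cL>x)\sim\PP(|\cL|>x)\sim1/x\) as \(x\to\infty\). With \(I_0\) the modified Bessel function, put
\begin{equation}
\label{eq:Sigma}
\kappa=\int_0^\infty\Bigl(\frac{I_0'(y)}{I_0(y)}-1+e^{-y}\Bigr)\frac{\dd y}{y},
\qquad
\Sigma(a)=S(a)+a\Bigl(\log\frac1{\pi a^3}+1+\kappa\Bigr),
\end{equation}
and \(\Sigma(0)=0\). Numerically, \(\kappa\approx-0.67\).

\begin{theorem}[Invariance principle for the Rajchman modulus]
\label{thm:main}
Let \(\phi\) satisfy \eqref{eq:covariance}, and put \(a_n=(\pi\log n)^{-1/2}\). There exist \(\delta\in(0,1/2)\) and, on an extension of the probability space, a spectrally positive Cauchy process \(S\) such that, almost surely, for all sufficiently large \(n\),
\begin{equation}
\label{eq:main}
\Sigma\bigl(a_n-a_n^{1+\delta}\bigr)
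\leq\cR^\circ(n)\leq\cR(n)\leq
\Sigma\bigl(a_n+a_n^{1+\delta}\bigr).
\end{equation}
\end{theorem}

Small-time results for \(S\) therefore become high-frequency results for the chaos.

\begin{corollary}
\label{cor:main}
Let \(\mathcal X_n=\sqrt{\pi\log n}\,\cR(n)-\log\log n\), or the same with \(\cR^\circ\) in place of \(\cR\).
\begin{enumerate}
\item The pair \((\phi,\mathcal X_n)\) converges in law to \((\phi,\cL+1+\kappa)\), with \(\cL\) independent of \(\phi\).
\item Almost surely, \(\liminf_{n\to\infty}(\mathcal X_n+\log\log\log\log n)=\kappa\).
\item For every nondecreasing \(\Psi\colon[1,\infty)\to(0,\infty)\), almost surely,
\[
\limsup_{n\to\infty}\frac{\sqrt{\log n}\,|\widehat{\Mc}(n)|}{\Psi(\log\log n)}
=\begin{cases}
0,&\text{if }\int_1^\infty\dd x/\Psi(x)<\infty,\\
\infty,&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{corollary}

In particular, almost surely every annulus \([n,2n]\) contains a coefficient of modulus at least
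\[
(1-o(1))\,\Mc(\T)\,\frac{\log\log n}{\sqrt{\pi\log n}},
\]
and the constant is optimal.

\subsection{Previous work}

Garban and Vargas \cite{GV} proved that subcritical circle chaos is Rajchman and asked about the critical case. For critical star-scale chaos on an interval, Arguin and Hamdan \cite{AH} obtained decay in probability of order \((\log n)^{-\alpha}\) for every \(\alpha<1/4\). The almost-sure question on the circle was answered in \cite{CCFG1}, without a rate. For star-scale fields in any dimension, Wong \cite[Theorem~1.8]{WongPV} proved tightness at the scale \((\log n)^{-1/2}\) and almost-sure decay of order \((\log n)^{-1/2+\varepsilon}\).

The closest work is the second paper \cite{CCFG2} of Cai, Chen, Fang and Guo, which treats the class \eqref{eq:covariance}. Its Theorem~A gives a stable limit of index one for finitely many neighboring coefficients multiplied by \(\sqrt{\log n}\). Its Theorem~B is Corollary~\ref{cor:main}(iii) for gauges satisfying a regularity condition. So (iii) is essentially theirs, and we include it to show that \eqref{eq:main} contains it. That test governs the rare scales at which a coefficient is exceptionally large. It does not give the size of \(\cR(n)\) at a typical \(n\), or a lower bound in every annulus. To our knowledge, Theorem~\ref{thm:main} and parts (i) and (ii) of the corollary are new.

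Several ingredients come from earlier work. We import the auxiliary field, its rooted law and its locality from \cite{CCFG1}, which builds on \cite{DRSV1,DRSV2}. Producing random Fourier phases by small independent shifts of the fine chaos is an idea of Wong \cite{WongPV}. The first-order Poisson description of large cell masses also underlies that paper and rests on the tail theorem of \cite{WongTail}. The comparison of covariances by adding smooth fields on both sides follows \cite{CCFG2}. The Bessel integral behind \(\kappa\) appears in the work of Granville and Soundararajan \cite{GS} on large values of \(|\zeta(1+it)|\). A spectrally positive Cauchy process run at time \(t^{-1/2}\) was found by Maillard and Pain \cite{MP}, as a limit in law, for the derivative martingale of branching Brownian motion.

\subsection{Why the maximum requires sharper estimates}

The following heuristic explains the statement. At resolution \(e^{-t}\), where \(t=\log n\), the heavy cells of the normalized chaos look like Poisson atoms whose masses have intensity \(a_nx^{-2}\dd x\). An annulus offers \(e^t\) frequencies, enough to align the phases of about \(t\) atoms. The \(t\) largest atoms have total mass about \(a_n\log t\), with fluctuations of order \(a_n\).

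To see these fluctuations, one must know the cost of aligning phases exactly, and one must show that a frequency achieving the alignment exists. A concentration inequality gives neither. Moreover, \eqref{eq:main} is a statement about all scales at once, so every approximation needs a summable failure probability.

\subsection{Main probabilistic ideas}

The argument has three parts.

\proofheading{Intensity of heavy cells.}
Seen from a point sampled by mass, the logarithm of the cell mass is governed by the future minimum of a three-dimensional Bessel process. This minimum is uniformly distributed. A Cameron--Martin shift shows that moving the minimum only rescales the mass, up to a small error. This gives the intensity \(x^{-2}\dd x\) with a power saving (Proposition~\ref{prop:intensity}).

\proofheading{The maximum as an Orlicz norm.}
We show that the annular maximum is close to
\[
\Gamma_t=\inf_{\lambda>0}\frac1\lambda\Bigl(t+\sum_Q\log I_0\bigl(\lambda\mu(Q)\bigr)\Bigr),
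\]
where \(Q\) runs over cells of length about \(e^{-t}\). Rotating these cells independently gives the upper bound. For the lower bound we rotate cells of length about \(e^{-\sqrt t}\). They still separate the atoms, and they produce \(e^{t-O(\sqrt t)}\) frequencies whose phases are almost pairwise independent.

\proofheading{Coupling across scales.}
After centering, the change of \(\Gamma_t\) between levels \(t\) and \(t'\) is almost determined by the field up to time \(t'\). Given the field up to time \(t\), it is almost a stable variable. A theorem of Berkes and Philipp turns these two facts into a coupling with \(S\).

\subsection{Scope and organization}

We do not optimize \(\delta\), and we treat only the circle. Section~\ref{sec:field} recalls the auxiliary field and proves a quantitative Seneta--Heyde estimate. Section~\ref{sec:rooted} contains the rooted estimates. Section~\ref{sec:fourier} compares the Fourier maxima with \(\Gamma_t\). Section~\ref{sec:cauchy} constructs the Cauchy process. Section~\ref{sec:transfer} passes to the fields \eqref{eq:covariance} and proves the results stated above.

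\section{The auxiliary field and a Seneta--Heyde estimate}
\label{sec:field}

\subsection{The scale field and its critical measures}

Write \(|h|\) for the distance from \(h\in\T\) to \(0\), and \(\|\cdot\|\) for the total variation norm of a measure. Fix an even positive-definite \(k\in C^\infty(\mathbb R)\) that is supported in \([-1,1]\), is nonincreasing on \([0,\infty)\), and has \(k(0)=1\). Let \(X\) be the continuous, spatially smooth, centered Gaussian field with
\[
\E[X_s(\theta)X_t(\theta')]=\int_0^{s\wedge t}k\bigl(e^u|\theta-\theta'|\bigr)\,\dd u .
\]
This is the periodized field of \cite{CCFG1}. Let \(\F_t\) be generated by \((X_s)_{s\leq t}\) and by a sigma-algebra \(\F_0\) independent of \(X\). For \(b>0\), put
\begin{gather*}
B_t(\theta)=\sqrt2\,t-X_t(\theta),\qquad
w_t(\theta)=e^{\sqrt2X_t(\theta)-t}=e^{t-\sqrt2B_t(\theta)},\\
W_t^b(\dd\theta)=\one_{\{\min_{[0,t]}B(\theta)\geq-b\}}w_t(\theta)\,\dd\theta,
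\qquad Z_t^b=(b+B_t)W_t^b .
\end{gather*}
Under \(w_t(\theta)\PP\), the path \(B(\theta)\) is a standard Brownian motion on \([0,t]\).

The next statement collects \cite[Propositions~2.3, 2.4, 4.3 and 5.4, Corollary~3.5, Lemma~4.1]{CCFG1}. The moment bound is \cite[Corollary~6]{DRSV2}.

\begin{proposition}
\label{prop:imported}
The following assertions hold.
\begin{enumerate}
\item The measures \(\sqrt{\pi t/2}\,w_t\,\dd\theta\) converge weakly in probability to a finite atomless measure \(M\). For every nondegenerate arc \(A\) and every \(p\in(-\infty,1)\), \(\E M(A)^p<\infty\).
\item Almost surely \(Z_t^b\) converges weakly to a measure \(Z^b\), and \(\E[Z^b(A)\mid\F_t]=Z_t^b(A)\) for Borel sets \(A\). Almost surely \(Z^b=M\) for all large integers \(b\).
\item Under the rooted law \(\Theta^b=(2\pi b)^{-1}Z^b(\dd\theta)\,\dd\PP\), the root \(\theta\) is uniform. Given the root, \(b+B(\theta)\) is a three-dimensional Bessel process started from \(b\).
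\item For an arc \(A\), the restriction \(Z^b|_A\) is determined by \(\F_t\) and the increments \((X_s-X_t)(\theta)\), \(s\geq t\), \(\theta\in\overline A\). For arcs at mutual distance greater than \(e^{-t}\), these families of increments and \(\F_t\) are jointly independent.
\end{enumerate}
\end{proposition}

Since \(Z_t^b\) increases with \(b\), we have \(Z^b\leq M\). By (i), the fine measure
\[
\nu_t=w_t^{-1}M
\]
is independent of \(\F_t\) and has a rotation-invariant law. Its restriction to an arc is determined by the increments in (iv). By scaling, if \(A\) is an arc of length \(\ell e^{-t}\) with \(\ell\leq1\), then \(e^t\nu_t(A)\) has the law of \(M([0,\ell])\).

\subsection{Conventions}

Except in Section~\ref{subsec:periodized} and Section~\ref{sec:transfer}, we fix a large level \(t\) and a pair \((b,g)\) of the following kind.

\begin{definition}
A pair \((b,g)\) is \emph{admissible at level \(t\)} if \(\frac12\log^2t\leq b\leq\log^2t\) and \(g\) is a positive \(\F_{\sqrt t}\)-measurable random function on \(\T\) with \(\|\log g\|_{C^1}\leq(\log t)^{2/3}\).
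\end{definition}

If \(b=\log^2t\), the pair is also admissible at every level in \([t,2t]\). We write
\[
\mu=gM,\qquad\mu^b=gZ^b,\qquad a(t)=(\pi t)^{-1/2}.
\]
For large \(s\), let \(\cP_s\) be the dyadic partition of \(\T\) into half-open arcs of length \(\ell_s\in[s^{10}e^{-s},2s^{10}e^{-s})\). These partitions are nested. Let \(Q_t(\theta)\) be the cell of \(\cP_t\) containing \(\theta\), and put \(m_t(\theta)=\mu(Q_t(\theta))\).

All estimates are uniform over admissible pairs. We write \(U\lesssim V\) if \(U\leq C_\varepsilon t^\varepsilon V\) for every \(\varepsilon>0\). Thus \(b\), \(\sup g\) and \(\sup1/g\) are \(\lesssim1\). A quantity is \(O(t^{-\infty})\) if it decays faster than every power of \(t\), as \(e^{-cb}\) does. An event is \emph{likely} if its complement has probability at most \(Ct^{-c}\), where \(c>0\) is an absolute constant. For instance, Proposition~\ref{prop:imported}(i) shows that
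\begin{equation}
\label{eq:mass}
t^{-1/200}\leq\|\mu\|\leq t^{1/200}
\end{equation}
is likely. We use \eqref{eq:mass} without further mention.

A three-dimensional Bessel process \(R\), with any starting point, satisfies
\begin{equation}
\label{eq:bessel}
\PP(R_s\leq z)\leq\frac{Cz^3}{s^{3/2}},\qquad
\PP\Bigl(\inf_{u\geq s}R_u\leq z\Bigr)\leq\frac z{\sqrt s},\qquad
\E\int_0^\infty\varphi(R_u)\,\dd u\leq2\int_0^\infty x\varphi(x)\,\dd x
\end{equation}
for \(\varphi\geq0\). The last bound also holds for Brownian motion killed at \(0\). For a standard Brownian motion \(B\), \(1\leq b\leq z\) and \(1\leq r\leq s\), we have
\begin{equation}
\label{eq:ballot}
\PP\Bigl(\min_{[0,s]}B\geq-b,\ \min_{[r,s]}B\leq z\Bigr)\leq\frac{Cbz}{\sqrt{rs}}.
\end{equation}
Indeed, if the visit below \(z\) occurs in \([r,s/2]\), then survival up to time \(r\) costs \(Cb/\sqrt r\), and survival after the visit costs \(Cz/\sqrt s\). If it occurs in \([s/2,s]\), then survival up to time \(s/4\) costs \(Cb/\sqrt s\), and given that part of the path, \(\min_{[s/2,s]}B\) has density at most \(C/\sqrt s\).

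\subsection{A rate in the Seneta--Heyde theorem}

A polynomial rate for a fixed barrier is proved in \cite{CCFG2}. We need a growing barrier, and use a truncated second moment in the spirit of \cite{AS}.

\begin{lemma}
\label{lem:SH}
One has
\[
\E\bigl|Z_t^b(g)-\|\mu^b\|\bigr|\lesssim t^{-1/2},
\qquad
\E\bigl|\sqrt{\pi t/2}\,W_t^b(g)-\|\mu^b\|\bigr|\lesssim t^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let \(K=\exp((\log t)^{2/3})\), so that \(g\leq K\). We claim that, for \(\sqrt t\leq r\leq s/2\),
\begin{equation}
\label{eq:SH-step}
\E\bigl|\sqrt{\pi s/2}\,W_s^b(g)-Z_r^b(g)\bigr|\leq CKb^3\Bigl(\frac{\log s}{\sqrt r}+\frac rs\Bigr).
\end{equation}
Put \(z=b+3\log s\). Let \(\widetilde W\) be the part of \(W_s^b(g)\) coming from points with \(\min_{[r,s]}B>z\). By \eqref{eq:ballot}, the remaining part has mean at most \(CKbz/\sqrt{rs}\).

Given \(\F_r\), the integrands of \(\widetilde W\) at points more than \(e^{-r}\) apart are independent. For closer points put \(l=s\wedge\log(1/|\theta-\theta'|)\in[r,s]\). The increments at the two points during \([l,s]\) are independent, so
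\[
\E\bigl[w_s(\theta)w_s(\theta');B_l(\theta')>z\bigr]
=\E\bigl[w_l(\theta)w_l(\theta');B_l(\theta')>z\bigr]\leq e^{l-\sqrt2z}.
\]
Integration gives \(\E\operatorname{Var}(\widetilde W\mid\F_r)\leq CK^2se^{-\sqrt2z}\leq CK^2s^{-3}\). Hence in \eqref{eq:SH-step} we may replace \(W_s^b(g)\) by
\[
\E[W_s^b(g)\mid\F_r]=\int g\,p(b+B_r)\,\dd W_r^b .
\]
Here \(p(x)\) is the probability that Brownian motion from \(x\) stays positive for time \(s-r\). By the reflection principle, \(|\sqrt{\pi s/2}\,p(x)-x|\leq Cx(r+x^2)/s\). The Bessel process from \(b\) has second moment \(b^2+3r\) at time \(r\), and \eqref{eq:SH-step} follows.

Apply \eqref{eq:SH-step} to \(r\) and to \(2r\), with \(s=4r^2\), and sum over dyadic multiples of \(r\). This gives
\[
\E|Z_r^b(g)-Z^b(g)|\leq CKb^3r^{-1/2}\log r,\qquad r\geq\sqrt t .
\]
The first assertion is the case \(r=t\). For the second, take \(r=\sqrt t\) and use \eqref{eq:SH-step} with \(s=t\).
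\end{proof}

\section{Rooted estimates and the intensity of heavy cells}
\label{sec:rooted}

We write the chaos around the root as an explicit function of the rooted path and of an independent measure. Questions about heavy cells then become questions about that path.

\subsection{The measure seen from the root}

For \(h\neq0\), the function \(\alpha_u(h)=-e^u|h|\,k'(e^u|h|)\) is a probability density in \(u\in\mathbb R\), and
\begin{equation}
\label{eq:alpha}
\alpha_u(h)\leq Ce^u|h|\,\one_{\{e^u|h|\leq1\}}.
\end{equation}
Extend paths \(\omega\) to negative times by their initial value, and put \(\overline\omega(h)=\int\alpha_u(h)\omega_u\,\dd u\). For a root \(\theta\), write \(B=B(\theta)\) and define on \(\T\setminus\{0\}\)
\[
N(\dd h)=e^{\sqrt2\,\overline B(h)}M(\theta+\dd h),
\qquad
M_\omega(\dd h)=e^{-\sqrt2\,\overline\omega(h)}N(\dd h).
\]
Since \(M\) is atomless, \(M_B\) is the measure \(M\) seen from \(\theta\). We also use the regression residual of \cite{DRSV1,CCFG1},
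\[
\mathcal Z_s(h)=X_s(\theta+h)-\int_0^sk(e^u|h|)\,\dd X_u(\theta),
\]
which is defined pathwise by integration by parts. Let \(A_l^\pm=\pm(e^{-l-1},e^{-l}]\).

\begin{lemma}
\label{lem:factorization}
Under \(\Theta^b\) and given the root, \(B\) is independent of \((\F_0,\mathcal Z,N)\), and this triple has the same law as under \(\PP\). For every deterministic continuous path \(\omega\), all \(0\leq s_1<s_2\leq\infty\) and all \(l\geq0\),
\begin{align}
\E M_\omega\bigl(e^{-s_2}<|h|\leq e^{-s_1}\bigr)^{1/2}
&\leq C\int_{-\infty}^{s_2+1}(1\wedge e^{u-s_1})\,e^{-\omega_u/\sqrt2}\,\dd u,
\label{eq:upper-moment}\\
\E M_\omega(A_l^\pm)^{-1/2}
&\leq C\int_{-\infty}^{l+1}e^{u-l}e^{\omega_u/\sqrt2}\,\dd u .
\label{eq:lower-moment}
\end{align}
\end{lemma}

\begin{proof}
Under \(\PP\), the Gaussian field \(\mathcal Z\) is uncorrelated with \(B\), hence independent of it. On each \(\F_s\), the density of the rooted law depends only on \(B\). So the first assertion holds for \((\F_0,\mathcal Z)\).

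If \(|h|\geq e^{-s}\), the integral in the definition of \(\mathcal Z_s(h)\) equals \(\overline{X(\theta)}(h)\). Then \(e^{\sqrt2\overline B(h)}w_s(\theta+h)\) is a deterministic multiple of \(e^{\sqrt2\mathcal Z_s(h)}\). Along a deterministic sequence of times, the convergence in Proposition~\ref{prop:imported}(i) holds \(\PP\)-almost surely, and hence \(\Theta^b\)-almost surely. Therefore \(N\) is the same measurable function of \(\mathcal Z\) under both laws.

Let \(A=A_l^\pm\), and work under \(\PP\). Since \(M=e^{l-\sqrt2B_l}\nu_l\), the bound \eqref{eq:alpha} gives
\[
\Bigl|\log\frac{N(A)}{e^l\nu_l(\theta+A)}\Bigr|
\leq C\int_{-\infty}^{l+1}e^{u-l}|B_u-B_l|\,\dd u
+C\int_{|h|\leq e^{-l}}|X_l'(\theta+h)|\,\dd h .
\]
We have \(\operatorname{Var}X_l'\leq Ce^{2l}\), so the right-hand side has \(L^p\) norm at most \(C\sqrt p\) for all \(p\geq1\). Each of its exponential moments is thus bounded uniformly in \(l\). H\"older's inequality, the scaling of \(\nu_l\) and Proposition~\ref{prop:imported}(i) give \(\E N(A)^{\pm1/2}\leq C\). By Jensen's inequality and \eqref{eq:alpha},
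\[
\sup_{h\in A}e^{\pm\overline\omega(h)/\sqrt2}\leq C\int_{-\infty}^{l+1}e^{u-l}e^{\pm\omega_u/\sqrt2}\,\dd u .
\]
This proves \eqref{eq:lower-moment}. For \eqref{eq:upper-moment}, sum over \(l=s_1,s_1+1,\dots\) below \(s_2\), using subadditivity of the square root.
\end{proof}

For \(y<x\), let \(\mathsf P_{x,y}\) be the law of the following path. It is a Brownian motion from \(x\) until the hitting time \(\sigma\) of \(y\), and afterwards it is \(y\) plus an independent three-dimensional Bessel process from \(0\). We use two theorems of Williams \cite[Theorem~VI.3.11 and Corollary~VII.4.6]{RY}. First, if \(R\) is a three-dimensional Bessel process from \(b+x\), then
\begin{equation}
\label{eq:williams}
\operatorname{Law}(R-b)=\frac1{b+x}\int_{-b}^x\mathsf P_{x,y}\,\dd y .
\end{equation}
Second, under \(\mathsf P_{x,y}\), the reversed path \((\omega_{\sigma-u}-y)_{0\leq u\leq\sigma}\) is a three-dimensional Bessel process from \(0\), run until its last visit to \(x-y\). Such a process satisfies \(\E e^{R_u/\sqrt2}\leq Ce^{u/2}\). Hence, uniformly in \(x\) and \(y\),
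\begin{equation}
\label{eq:reversal}
\mathsf E_{x,y}\int_{-\infty}^{\sigma+1}e^{u-\sigma}e^{(\omega_u-y)/\sqrt2}\,\dd u\leq C .
\end{equation}

\begin{lemma}
\label{lem:barrier}
It is likely that \(\|\mu-\mu^b\|\leq t^{-10}\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factorization} and \eqref{eq:williams}, for every \(\beta>0\),
\[
\E\bigl[\|Z^\beta\|\,\|M\|^{-1/2}\bigr]=2\pi\int_{-\beta}^0\mathsf E_{0,y}\,\E\|M_\omega\|^{-1/2}\,\dd y .
\]
The integrand is at most \(Ce^{y/\sqrt2}\), by \eqref{eq:lower-moment} with \(l=\sigma\) and \eqref{eq:reversal}. Subtract the case \(\beta=b\) and let \(\beta\to\infty\). We obtain \(\E[\|M-Z^b\|\,\|M\|^{-1/2}]=O(t^{-\infty})\), and Markov's inequality concludes.
\end{proof}

From now on we use Lemma~\ref{lem:barrier} tacitly to turn first-moment bounds for \(\mu^b\) into likely bounds for \(\mu\).

\subsection{Isolation of heavy cells}

A cell \(Q\in\cP_t\) is \emph{heavy} if \(\mu(Q)\geq t^{-4}\), and \emph{light} otherwise. A point \(\theta\) of a heavy cell is \emph{isolated} if it is more than \(e^{-t}\) away from the endpoints of the cell and
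\[
\widetilde m_t(\theta):=\mu\bigl\{\theta':t^{-10}e^{-t}<|\theta'-\theta|\leq\ell_{\sqrt t}\bigr\}\leq t^{-8}.
\]
Let \(\cE_t\) be the set of points of heavy cells that are not isolated.

\begin{lemma}
\label{lem:isolation}
One has \(\E\mu^b\{m_t\geq t^{-4}\}\lesssim t^{-1/2}\) and \(\E\mu^b(\cE_t)\lesssim t^{-3/4}\). Moreover,
\begin{equation}
\label{eq:high-minimum}
\E\int\bigl(1\wedge t\,m_t(\theta)^{1/2}\bigr)\one_{\{\inf_{u\geq t}B_u(\theta)>b\}}\,\mu^b(\dd\theta)\lesssim t^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove the corresponding bounds under \(\Theta^b\). Put \(r=\sqrt t\), and let \(\mathcal D[s,s']\) be the event that \(B_u\leq b\) for some \(u\in[s,s']\). Apply \eqref{eq:upper-moment}, using \(B\geq-b\) at early times and the last bound of \eqref{eq:bessel} afterwards. This gives
\begin{multline*}
\E_{\Theta^b}\bigl[m_t^{1/2};\mathcal D[t-r,\infty]^c\bigr]
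+\E_{\Theta^b}\bigl[\widetilde m_t^{1/2};\mathcal D[r/2,t+r]^c\bigr]\\
\lesssim e^{b-r/3}+\int_{2b}^\infty xe^{(b-x)/\sqrt2}\,\dd x=O(t^{-\infty}).
\end{multline*}
By \eqref{eq:bessel}, \(\Theta^b(\mathcal D[t-r,\infty])\lesssim t^{-1/2}\), which proves the first assertion.

Outside probability \(O(t^{-\infty})\), the Bessel process moves by at most \(b\sqrt r\) during \([t-2r,t+r]\). The first bound of \eqref{eq:bessel} therefore gives
\[
\Theta^b\bigl(\mathcal D[t-2r,t+r]\bigr)\lesssim(r/t)^{3/2}=t^{-3/4},
\]
and \eqref{eq:high-minimum} follows.

By the Markov property and \eqref{eq:bessel}, each of the events \(\mathcal D[r/2,t/2]\) and \(\mathcal D[t/2,t-2r]\) occurs together with \(\mathcal D[t-r,\infty]\) with probability \(\lesssim(rt)^{-1/2}=t^{-3/4}\). Hence
\[
\Theta^b\bigl(\mathcal D[r/2,t+r]\cap\mathcal D[t-r,\infty]\bigr)\lesssim t^{-3/4}.
\]
The root lies within \(e^{-t}\) of an endpoint with probability \(O(t^{-10})\). Together with the first display, this proves the bound for \(\cE_t\).
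\end{proof}

\subsection{The intensity estimate}

A \emph{test function at level \(t\)} is an \(\F_t\)-measurable random function \(F\colon[0,\infty)\to\mathbb C\) that is \(t^2\)-Lipschitz and satisfies \(F(0)=0\) and \(|F(x)|\leq1\wedge tx^{-1/2}\). Then \(|F(x)|\leq tx^{1/2}\) and \(\int|F(x)|\,\dd x/x\lesssim1\). We set \(F(\infty)=0\), and write
\[
\cN_t(F)=\int F\bigl(m_t(\theta)\bigr)\,\mu^b(\dd\theta)=\sum_{Q\in\cP_t}\mu^b(Q)F\bigl(\mu(Q)\bigr).
\]

\begin{proposition}
\label{prop:intensity}
Uniformly over test functions,
\[
\E\Bigl|\E[\cN_t(F)\mid\F_t]-a(t)\|\mu^b\|\int_0^\infty F(x)\frac{\dd x}x\Bigr|\lesssim t^{-2/3}.
\]
\end{proposition}

\begin{proof}
Put \(c_F=2^{-1/2}\int F(x)\,\dd x/x\). By Lemma~\ref{lem:SH} and duality, it suffices to show that
\begin{equation}
\label{eq:intensity-goal}
\bigl|\E[V\cN_t(F)]-\E[Vc_FW_t^b(g)]\bigr|\lesssim t^{-2/3}
\end{equation}
for every \(\F_t\)-measurable \(V\) with \(|V|\leq1\).

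\smallskip
\noindent\emph{Decomposition at the future minimum.}
Fix \(\theta\), and let \(\PP_\theta=w_t(\theta)\PP\). Under this law \(B|_{[0,t]}\) is a Brownian motion independent of \((\F_0,\mathcal Z,N)\), and \(V\), \(g\) and \(F\) are functions of these data. Using extra randomness, let \(B^y\) be the path \(B|_{[0,t]}\) continued with law \(\mathsf P_{B_t,y}\). Put
\[
m(\omega)=\int_{Q_t(\theta)-\theta}g(\theta+h)\,M_\omega(\dd h),
\qquad
G_0=\Bigl\{\min_{[0,t]}B\geq-b\Bigr\}.
\]
Under \(\Theta^b\), the law of \(B|_{[0,t]}\) has density \(b^{-1}(b+B_t)\one_{G_0}\) with respect to Wiener measure. Lemma~\ref{lem:factorization} and \eqref{eq:williams} therefore give
\begin{equation}
\label{eq:rooted-formula}
\E[V\cN_t(F)]=\int_\T\E_\theta\Bigl[Vg(\theta)\one_{G_0}\int_{-b}^{B_t}F\bigl(m(B^y)\bigr)\,\dd y\Bigr]\dd\theta .
\end{equation}
The second term in \eqref{eq:intensity-goal} is the same expression with the inner integral replaced by \(c_F\). By \eqref{eq:high-minimum}, the range \(y>b\) contributes \(\lesssim t^{-3/4}\) to \eqref{eq:rooted-formula}, and we discard it.

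Put \(v=t^{3/5}\), \(z=t^{1/3}\), and
\[
G_1=G_0\cap\Bigl\{\min_{[t-v,t]}B\geq z,\ \max_{[0,t]}B\leq v\Bigr\}.
\]
We have \(\PP_\theta(G_1)\lesssim t^{-1/2}\), and \eqref{eq:ballot} gives \(\PP_\theta(G_0\setminus G_1)\lesssim t^{-2/3}\). So we may replace \(G_0\) by \(G_1\) in both terms. The variable \(y\) now ranges over \([-b,b]\).

\smallskip
\noindent\emph{Shifting the minimum.}
Let \(\chi\) equal \(0\) before time \(t\), equal \(1\) after time \(t+v\), and be linear in between. By the Cameron--Martin formula and Pinsker's inequality, adding \(y\chi\) changes the law of Brownian motion on \([t,t+v]\) by at most \(|y|/\sqrt v\) in total variation. On \(G_1\), neither \(B^0\) nor \(B^y\) reaches its target level during this interval, except with probability \(O(t^{-\infty})\). If \(B^y_{t+v}=B^0_{t+v}+y\), the two paths can then be continued in parallel.

Hence, on \(G_1\), the conditional laws of \(B^y\) and \(B^0+y\chi\) are at distance \(\lesssim v^{-1/2}\). Replacing \(B^y\) by \(B^0+y\chi\) in \eqref{eq:rooted-formula} costs \(\lesssim t^{-4/5}\).

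\smallskip
\noindent\emph{The shift rescales the mass.}
Let \(G_2\) be the part of \(G_1\) on which \(B^0\geq z/2\) throughout \([t,t+3v]\). Then \(\PP_\theta(G_1\setminus G_2)=O(t^{-\infty})\). Let \(m_{\mathrm{out}}\) be the contribution of \(|h|>e^{-t-2v}\) to \(m(B^0)\). We claim that
\[
\E_\theta\bigl[m_{\mathrm{out}}^{1/2};G_2\bigr]\lesssim e^{-z/4},
\qquad
\E_\theta\bigl[m(B^0)^{1/2}+m(B^0)^{-1/2};G_2\bigr]\lesssim1 .
\]
For the positive moments, apply \eqref{eq:upper-moment} with \(e^{-s_1}=\ell_t\). Times before \(t-v\) contribute at most \(e^{b-v/2}\). Times in \([t-v,t+3v]\) contribute at most \(4ve^{-z/(2\sqrt2)}\). Later times do not enter the bound for \(m_{\mathrm{out}}\), and their mean contribution is bounded by the last estimate in \eqref{eq:bessel}.

For the negative moment, let \(\sigma>t+3v\) be the first zero of \(B^0\) after \(t\). One of the arcs \(\theta+A_\sigma^\pm\) lies in \(Q_t(\theta)\). Apply \eqref{eq:lower-moment} with \(l=\sigma\). Times before \(t\) contribute at most \(e^{-2v}\), and later times are covered by \eqref{eq:reversal}. This proves the claim.

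Thus on \(G_1\), outside probability \(O(t^{-\infty})\), we have \(m_{\mathrm{out}}\leq e^{-z/4}\) and \(e^{-b}\leq m(B^0)\leq e^b\). For \(|h|\leq e^{-t-2v}\), \eqref{eq:alpha} gives \(0\leq1-\overline\chi(h)\leq Ce^{-v}\). Consequently, uniformly for \(|y|\leq b\),
\[
\bigl|m(B^0+y\chi)-e^{-\sqrt2y}m(B^0)\bigr|
\leq e^{\sqrt2b}\bigl(m_{\mathrm{out}}+Cbe^{-v}m(B^0)\bigr)=O(t^{-\infty}).
\]
The bounds on \(F\) now yield
\[
\int_{-b}^bF\bigl(m(B^0+y\chi)\bigr)\,\dd y
=\frac1{\sqrt2}\int_{e^{-\sqrt2b}m(B^0)}^{e^{\sqrt2b}m(B^0)}F(x)\frac{\dd x}x+O(t^{-\infty})
=c_F+O(t^{-\infty}).
\]
This proves \eqref{eq:intensity-goal}.
\end{proof}

\section{Random rotations and annular maxima}
\label{sec:fourier}

This section expresses the largest Fourier coefficients through the cell masses. We begin with a general estimate for sums with independent phases.

\subsection{The Bessel norm}

Put \(L(y)=\log I_0(y)=\log\E e^{y\cos V}\), with \(V\) uniform on \(\T\), and put \(H(y)=yL'(y)-L(y)\). On \([0,\infty)\) the function \(L\) is convex, \(0\leq L'\leq1\), and \(L(y)\leq y^2/4\). The function \(H\) increases from \(0\) to \(\infty\). The expansions of \(I_0\) at zero and at infinity give
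\begin{equation}
\label{eq:LH}
y^2L''(y)\leq CH(y),\qquad H(y)\leq C(y^2\wedge y^{1/4}),\qquad 0\leq y-L(y)\leq C(y\wedge y^{1/4}).
\end{equation}
Since \((L(y)/y)'=H(y)/y^2\), we have \(\int_0^\infty H(y)y^{-2}\dd y=1\).

For a finite family \(x=(x_l)\) of nonnegative numbers and \(\eta>0\), define
\[
\Gamma(x,\eta)=\inf_{\lambda>0}\frac1\lambda\Bigl(\eta+\sum_lL(\lambda x_l)\Bigr),
\qquad
\Gamma_t=\Gamma\bigl((\mu(Q))_{Q\in\cP_t},t\bigr).
\]
As a function of \(x\), \(\Gamma\) is nondecreasing, positively homogeneous and \(1\)-Lipschitz for the \(\ell^1\) norm. It is subadditive, as one sees from convexity by taking \(\lambda^{-1}=\lambda_1^{-1}+\lambda_2^{-1}\). Also, \(\Gamma(x,\eta)/\eta\) is nonincreasing in \(\eta\), and \(\Gamma(x,\eta)^2\leq\eta\sum x_l^2\).

In particular, deleting the light cells changes \(\Gamma_t\) by at most \(t^{-3/2}\|\mu\|^{1/2}\). By Lemma~\ref{lem:isolation}, it is therefore likely that
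\begin{equation}
\label{eq:apriori}
\Gamma_t\leq t^{-1/3},\qquad\mu(\cE_t)\leq t^{-2/3}.
\end{equation}

\begin{lemma}
\label{lem:alignment}
Let \((V_l)\) be finitely many independent uniform points of \(\T\). Let \(J\) and \(K\) be positive integers, with \(\eta=\log K\) sufficiently large, and let \(\mathcal J\) consist of \(K\) consecutive integers, each at least \(KJ^2\). Suppose that the deterministic numbers \(c_l(j)\in\mathbb C\) satisfy \(|c_l(j)|\geq x_l\) and \(\sum_l|c_l(j)|\leq\Delta\) for \(j\in\mathcal J\). Then
\[
\max_{j\in\mathcal J}\Bigl|\sum_lc_l(j)e^{ijV_l}\Bigr|\geq(1-C\eta^{-1/2})\,\Gamma(x,\eta)-\frac{2\pi\Delta}J,
\]
except with probability at most \(2e^{-\sqrt\eta}+e^{\eta/J}-1\).
\end{lemma}

\begin{proof}
We may assume \(x\neq0\). Put \(F_j(v)=\operatorname{Re}\sum_lc_l(j)e^{iv_l}\) and \(p_j(y)=\PP(F_j(V)\geq y)\).

Fix \(j\), and let \(\eta'=\eta-C_1\sqrt\eta\). The logarithmic Laplace transform of \(F_j(V)\) is \(\Lambda(\lambda)=\sum_lL(\lambda|c_l(j)|)\). The infimum defining \(\Gamma'=\Gamma((|c_l(j)|)_l,\eta')\) is attained where
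\[
\lambda\Lambda'(\lambda)-\Lambda(\lambda)=\sum_lH(\lambda|c_l(j)|)=\eta',
\]
and there \(\Gamma'=\Lambda'(\lambda)\geq\eta'/\lambda\). Under the tilt by \(e^{\lambda F_j(V)}\), the variable \(F_j(V)\) has mean \(\Gamma'\) and, by \eqref{eq:LH}, variance at most \(C\eta'/\lambda^2\). With tilted probability at least \(1/2\), its distance from \(\Gamma'\) is thus at most \(C_2\sqrt{\eta'}/\lambda\leq C_2\Gamma'/\sqrt{\eta'}\). Undo the tilt and choose \(C_1=C_2+1\). We get
\[
p_j(y_*)\geq\tfrac12e^{-\eta'-C_2\sqrt{\eta'}}\geq\frac{e^{\sqrt\eta}}{2K},
\qquad y_*=(1-C\eta^{-1/2})\,\Gamma(x,\eta).
\]

Put \(\varepsilon=2\pi\Delta/J^2\). Since \(p_j(y_*)\geq1/K\), one of the \(J\) levels \(y_*,y_*-\varepsilon,\dots,y_*-(J-1)\varepsilon\), say \(y_j\), satisfies \(p_j(y_j-\varepsilon)\leq K^{1/J}p_j(y_j)\). The event \(A_j=\{F_j(jV)\geq y_j\}\) has probability \(p_j(y_j)\).

Let \(j\neq j'\) lie in \(\mathcal J\), so that \(\gcd(j,j')\leq K\). Given \(jV_l\), the point \(j'V_l\) is uniform on a coset of the subgroup of \(\T\) of order \(j/\gcd(j,j')\geq J^2\). Adding independent uniform variables of size at most \(2\pi/J^2\) therefore turns \(j'V\) into a uniform vector independent of \(jV\). This changes \(F_{j'}\) by at most \(\varepsilon\), so
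\[
\PP(A_j\cap A_{j'})\leq p_j(y_j)\,p_{j'}(y_{j'}-\varepsilon)\leq K^{1/J}\,\PP(A_j)\PP(A_{j'}).
\]
By Chebyshev's inequality, the probability that no \(A_j\) occurs is at most
\[
\Bigl(\sum_j\PP(A_j)\Bigr)^{-1}+K^{1/J}-1\leq2e^{-\sqrt\eta}+e^{\eta/J}-1.\qedhere
\]
\end{proof}

\subsection{Independent rotations of the cells}

Let \(\tau_u\) denote rotation by \(u\). The next lemma is a total variation form of the local randomization in \cite{WongPV}.

\begin{lemma}
\label{lem:rotation}
Let \(s\in\{\sqrt t,t\}\) and \(q=\lceil s^{10}e^s\rceil\). On an extension of the probability space there are independent uniform variables \((U_Q)_{Q\in\cP_s}\) on \([0,2\pi/q]\), and a family of random finite measures \((\mu_Q')_{Q\in\cP_s}\) independent of them, such that it is likely that
\[
\sum_{Q\in\cP_s}\bigl\|\mu|_Q-\tau_{U_Q}\mu_Q'\bigr\|\leq t^{-2}.
\]
\end{lemma}

\begin{proof}
Take \((U_Q)\) independent of \(X\) and \(\F_0\). Let \(Q^\circ\) be \(Q\) with an arc of length \(e^{-s}\) removed at each end. Put \(\varrho=gw_s\), which is \(\F_s\)-measurable, and
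\[
\mu_Q'=\varrho\cdot(\tau_{-U_Q}\nu_s)|_{Q^\circ}.
\]
The arcs \(Q^\circ+U_Q\) are more than \(e^{-s}\) apart. Given \((U_Q)\), the measures \((\tau_{-U_Q}\nu_s)|_{Q^\circ}\) and \(\F_s\) are therefore jointly independent. By rotation invariance, their laws do not depend on \((U_Q)\). This proves the independence assertion.

The stationary process \(e^{-s}X_s'(e^{-s}\,\cdot)\) and its derivative have bounded variance. The Borell--TIS inequality and a union bound over \(O(e^s)\) unit intervals give \(\|X_s'\|_\infty\leq se^s\) outside probability \(O(t^{-\infty})\). On this event,
\[
\tau_{U_Q}\mu_Q'=\frac{\varrho(\cdot-U_Q)}{\varrho}\,\mu|_{Q^\circ+U_Q}=\bigl(1+O(s^{-9})\bigr)\mu|_{Q^\circ+U_Q}.
\]
The rest of \(Q\) lies within \(2e^{-s}\) of the endpoints. The total \(\mu^b\)-mass of these neighborhoods has mean \(\lesssim s^{-10}\leq t^{-5}\). The lemma follows.
\end{proof}

\subsection{Two-sided annular approximation}

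\begin{proposition}
\label{prop:fourier}
It is likely that both of the following hold:
\begin{align}
|\widehat\mu(m)|&\leq\frac{\log m}t\,\Gamma_t+t^{-3/5}
&&\text{for all }t^{21}e^t\leq m\leq e^{2t},
\label{eq:fourier-upper}\\
\max_{n\leq m\leq2n}|\widehat\mu(m)|&\geq\frac{\log n}t\,\Gamma_t-t^{-3/5}
&&\text{for all }e^{t/2}\leq n\leq e^t .
\label{eq:fourier-lower}
\end{align}
\end{proposition}

\begin{proof}
On the event of Lemma~\ref{lem:rotation}, \(\widehat\mu(m)\) is within \(t^{-2}\) of
\[
C_m=\sum_{Q\in\cP_s}e^{imU_Q}\widehat{\mu_Q'}(m)
\]
for every \(m\). We estimate \(C_m\) conditionally on \((\mu_Q')\).

\smallskip
\noindent\emph{The upper bound.}
Take \(s=t\) and \(x_Q=\|\mu_Q'\|\). Modulo \(2\pi\), the density of \(mU_Q\) relative to the uniform law is within \(q/m\leq t^{-10}\) of \(1\). Since \(|e^y-1|\leq|y|(1+e^y)\), for \(z\geq0\) and any angle \(\vartheta\),
\[
\E e^{z\cos(mU_Q+\vartheta)}\leq I_0(z)(1+2t^{-10}z).
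\]
Chernoff's bound gives
\[
\operatorname{Re}(e^{i\vartheta}C_m)\leq\Gamma\bigl(x,\log m+\sqrt t\,\bigr)+2t^{-10}\sum_Qx_Q,
\]
except with conditional probability \(e^{-\sqrt t}/m\). Take a union bound over \(m\leq e^{2t}\) and over \(\lceil t\rceil\) equally spaced angles. It is then likely that, for all \(m\) in the stated range,
\[
|C_m|\leq(1+Ct^{-2})\,\frac{\log m+\sqrt t}t\,\Gamma_t+Ct^{-2}.
\]
With \eqref{eq:apriori}, this proves \eqref{eq:fourier-upper}.

\smallskip
\noindent\emph{The lower bound.}
Take \(s=\sqrt t\). For \(Q\in\cP_s\), put
\[
x_Q=\min_{0\leq m\leq3e^t}|\widehat{\mu_Q'}(m)|,
\qquad
y_Q=\min_{0\leq m\leq3e^t}|\widehat{\mu|_Q}(m)|,
\]
so that \(\sum|x_Q-y_Q|\leq t^{-2}\) is likely. Suppose that \(Q\) contains an isolated point \(\theta\) of a heavy cell \(Q'\in\cP_t\). Apart from a mass of at most \(t^{-8}\), the measure \(\mu|_Q\) lives within \(t^{-10}e^{-t}\) of \(\theta\), and hence in \(Q'\). So \(Q\) contains no other heavy cell, and
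\[
y_Q\geq(1-3t^{-10})\mu(Q)-2t^{-8}\geq(1-t^{-3})\mu(Q').
\]
Heavy cells without isolated points have total mass at most \(\mu(\cE_t)\). By the properties of \(\Gamma\) and \eqref{eq:apriori}, it is therefore likely that
\begin{equation}
\label{eq:coarse-norm}
\Gamma(x,t)\geq\Gamma_t-2t^{-2/3}.
\end{equation}

Let \(n_0\in[e^{t/2},2e^t]\) be an integer power of \(\sqrt2\). Put \(J=\lceil t^4\rceil\) and \(K=\lfloor n_0/(qJ^2)\rfloor\), and let \(\mathcal J\) be the \(K\) consecutive integers starting at \(\lceil n_0/q\rceil\). Then
\[
q\mathcal J\subset[n_0,\sqrt2\,n_0]\subset[0,3e^t],
\qquad
\log n_0-2\sqrt t\leq\log K\leq t .
\]
The variables \(qU_Q\) are uniform on \(\T\). Apply Lemma~\ref{lem:alignment} with \(c_Q(j)=\widehat{\mu_Q'}(qj)\) and \(\Delta=\sum\|\mu_Q'\|\). Outside conditional probability \(O(t^{-3})\),
\[
\max_{j\in\mathcal J}|C_{qj}|\geq(1-Ct^{-1/2})\,\frac{\log n_0}t\,\Gamma(x,t)-Ct^{-4}\Delta .
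\]
There are \(O(t)\) values of \(n_0\), and every annulus in \eqref{eq:fourier-lower} contains one of the intervals \([n_0,\sqrt2\,n_0]\). Now \eqref{eq:apriori} and \eqref{eq:coarse-norm} give \eqref{eq:fourier-lower}.
\end{proof}

\section{Cauchy increments and the auxiliary theorem}
\label{sec:cauchy}

It remains to follow \(\Gamma_t\) across levels. Define
\[
T_t(\lambda)=\frac1\lambda\sum_{Q\in\cP_t}L\bigl(\lambda\mu(Q)\bigr),
\qquad
\Upsilon_t=\frac{\Gamma_t}{\|\mu\|}-a(t)\Bigl(\log\frac t{a(t)}+1+\kappa\Bigr).
\]
Since \(t/a(t)=1/(\pi a(t)^3)\), our aim is to show that \(\Upsilon_t\) is close to \(S(a(t))\).

\subsection{Removing the infimum}

\begin{lemma}
\label{lem:linearization}
It is likely that, for all \(\lambda\in[t^{4/3},t^{5/3}]\),
\begin{equation}
\label{eq:linearization}
\Bigl|\frac{T_t(\lambda)}{\|\mu\|}-\Upsilon_t-a(t)\bigl(\log(\lambda\|\mu\|)+\kappa\bigr)\Bigr|\leq t^{-3/5}.
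\end{equation}
For each deterministic \(\lambda\) in this range, there is an \(\F_t\)-measurable variable that is likely to be within \(t^{-5/8}\) of \(\|\mu\|-T_t(\lambda)\).
\end{lemma}

\begin{proof}
Let \(F\) be deterministic with \(|F(x)|\leq C(\lambda x)^{-1/2}\). Given \(\F_t\), the terms of \(\cN_t(F)\) from nonadjacent cells are independent. Since \(\mu^b\leq\mu\),
\begin{equation}
\label{eq:variance}
\E\bigl|\cN_t(F)-\E[\cN_t(F)\mid\F_t]\bigr|^2
\leq3\sum_Q\E\bigl|\mu^b(Q)F(\mu(Q))\bigr|^2
\leq\frac C\lambda\,\E\|\mu^b\|\lesssim t^{-4/3}.
\end{equation}
By \eqref{eq:LH} this applies to \(F(x)=1-L(\lambda x)/(\lambda x)\). For this choice \(\int F(m_t)\,\dd\mu=\|\mu\|-T_t(\lambda)\), which proves the second assertion.

Next take \(F(x)=H(\lambda x)/(\lambda x)\). This is a test function, \eqref{eq:variance} applies to it, and
\[
\int_0^\infty F(x)\frac{\dd x}x=1,\qquad\int F(m_t)\,\dd\mu=\lambda T_t'(\lambda).
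\]
Put \(A=a(t)\|\mu\|\). Integrate the bounds from Proposition~\ref{prop:intensity} and \eqref{eq:variance} against \(\dd\lambda/\lambda\). It is then likely that
\[
\int_{t^{4/3}}^{t^{5/3}}\bigl|\lambda T_t'(\lambda)-A\bigr|\frac{\dd\lambda}\lambda\leq t^{-5/8}.
\]
On this event \(T_t(\lambda)=T^*+A\log\lambda+O(t^{-5/8})\) throughout the range, with \(T^*\) independent of \(\lambda\).

The function \(t/\lambda+T_t(\lambda)\) has derivative \(\lambda^{-2}(\sum_QH(\lambda\mu(Q))-t)\), so it first decreases and then increases. The function \(t/\lambda+A\log\lambda\) has its minimum at \(t/A\), which lies inside the range. At both ends of the range it exceeds this minimum by at least \(A\geq t^{-0.51}\). So the infimum defining \(\Gamma_t\) is attained inside the range, and
\[
\Gamma_t=T^*+A\bigl(1+\log(t/A)\bigr)+O(t^{-5/8}).
\]
Eliminate \(T^*\) and divide by \(\|\mu\|\) to obtain \eqref{eq:linearization}.
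\end{proof}

\subsection{The conditional law of an increment}

Write
\[
\psi(x)=\log\E e^{ix\cL}=-\tfrac\pi2|x|-ix\log|x| .
\]

\begin{proposition}
\label{prop:increment}
Let \(b=\log^2t\) and \(t<t'\leq2t\), and suppose that \(d=a(t)-a(t')\geq t^{-0.51}\). There is an \(\F_{t'}\)-measurable real variable \(\xi\) such that it is likely that
\begin{equation}
\label{eq:increment-close}
\Bigl|\frac{\Upsilon_t-\Upsilon_{t'}}d-\log d-\xi\Bigr|\leq t^{-1/20},
\end{equation}
and such that, for an absolute \(c>0\),
\begin{equation}
\label{eq:increment-law}
\sup_{|x|\leq t^{0.01}}\E\bigl|\E[e^{ix\xi}\mid\F_t]-e^{\psi(x)}\bigr|\leq Ct^{-c}.
\end{equation}
\end{proposition}

\begin{proof}
Put \(\lambda=t^{3/2}\) and \(G(y)=L(\lambda y)/\lambda\). The function \(G\) is \(1\)-Lipschitz and superadditive. Define
\[
\Xi=T_t(\lambda)-T_{t'}(\lambda)=\sum_{Q\in\cP_t}\Xi_Q,
\qquad
\Xi_Q=G(\mu(Q))-\sum_{Q'\in\cP_{t'},\,Q'\subset Q}G(\mu(Q')).
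\]
Then \(0\leq\Xi_Q\leq\mu(Q)\). Let \(D\) be the point of \([t^{-0.01},t^{0.01}]\) nearest to \(Z_t^b(g)\), and put
\[
\xi_0=\frac\Xi{dD}-\log(\lambda dD)-\kappa .
\]
By Lemma~\ref{lem:SH}, it is likely that \(D=Z_t^b(g)\) and \(|D-\|\mu\||\leq t^{-2/5}\). By \eqref{eq:apriori} and \eqref{eq:linearization}, it is likely that \(\Xi\leq2t^{-1/3}\). Subtracting \eqref{eq:linearization} at the two levels gives \eqref{eq:increment-close} for \(\xi_0\), with error \(O(t^{-0.09})\). The second part of Lemma~\ref{lem:linearization} provides an \(\F_{t'}\)-measurable \(\xi\) that is likely to be within \(t^{-0.1}\) of \(\xi_0\). It remains to prove \eqref{eq:increment-law} for \(\xi_0\).

The case \(|x|\leq1/t\) is immediate, because \(|\xi_0|\leq t^{1/4}\) is likely. Otherwise put \(u=x/(dD)\). This variable is \(\F_t\)-measurable, and \(1/t\leq|u|\leq t^{0.53}\). The function
\[
F(y)=\frac{e^{iuG(y)}-1}{uy}=i\,\frac{G(y)}y\int_0^1e^{isuG(y)}\,\dd s
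\]
has Lipschitz constant at most \(C\lambda+|u|\), and \(|F(y)|\leq1\wedge(2t/y)\). So it is a test function at both levels.

\smallskip
\noindent\emph{The exponent.}
Let \(\mathcal U\) be the union of the light cells of \(\cP_{t'}\). For \(Q\in\cP_t\), put
\[
\widetilde V_Q=uF(\mu(Q))\,\mu^b(Q\cap\mathcal U),
\]
so that \(|\widetilde V_Q|\leq2\). A point outside \(\cE_{t'}\) either lies in \(\mathcal U\), where \(m_{t'}\leq t^{-4}\), or is isolated at level \(t'\), in which case \(m_t-m_{t'}\leq t^{-8}\). In both cases,
\[
\bigl|F(m_t)\one_{\mathcal U}-F(m_t)+F(m_{t'})\bigr|\leq t^{-2}.
\]
By Lemma~\ref{lem:isolation}, \(u^{-1}\sum\widetilde V_Q\) is therefore at \(L^1\) distance \(\lesssim t^{-3/4}\) from \(\cN_t(F)-\cN_{t'}(F)\). Apply Proposition~\ref{prop:intensity} at both levels and condition on \(\F_t\). We obtain
\begin{equation}
\label{eq:exponent}
\E\Bigl|\sum_Q\E[\widetilde V_Q\mid\F_t]-d\,Z_t^b(g)\,\psi_\lambda(u)\Bigr|\lesssim t^{0.53-2/3},
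\qquad
\psi_\lambda(u)=\int_0^\infty\frac{e^{iuG(y)}-1}{y^2}\,\dd y .
\end{equation}

\smallskip
\noindent\emph{Independent summands.}
Let \(\mu^\circ\) be the restriction of \(\mu\) to the points that have \(B_t\geq b\) and are at least \(e^{-t}\) away from the endpoints of \(\cP_t\). By \eqref{eq:bessel}, the deleted set has mean \(\mu^b\)-mass \(\lesssim t^{-3/2}\). So \(\|\mu-\mu^\circ\|\leq1/t\) is likely. Define \(\Xi_Q^\circ\) from \(\mu^\circ\) as \(\Xi_Q\) was defined from \(\mu\), and put \(V_Q=e^{iu\Xi_Q^\circ}-1\). The variables \(V_Q\) are independent given \(\F_t\), and \(\sum|\Xi_Q-\Xi_Q^\circ|\leq2\|\mu-\mu^\circ\|\).

If \(Q\) contains a point isolated at level \(t'\), then both \(\Xi_Q\) and \(\mu(Q\cap\mathcal U)\) are at most \(t^{-4}\mu(Q)\). Otherwise all heavy subcells of \(Q\) lie in \(\cE_{t'}\), and
\begin{align*}
|\Xi_Q-G(\mu(Q))|&\leq\mu(Q\cap\cE_{t'})+\lambda t^{-4}\mu(Q),\\
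\bigl|\widetilde V_Q-(e^{iuG(\mu(Q))}-1)\bigr|&\leq|u|\bigl(\mu(Q\cap\cE_{t'})+(\mu-\mu^b)(Q)\bigr).
\end{align*}
Sum over \(Q\) and use \eqref{eq:apriori} at level \(t'\). It is then likely that \(\sum|V_Q-\widetilde V_Q|\leq t^{-0.1}\).

This bound passes to conditional expectations. Split \(\cP_t\) into two alternating classes. Within a class, the variables \(Y_Q=|V_Q-\widetilde V_Q|/4\in[0,1]\) are independent given \(\F_t\). Hence
\[
\E\bigl[e^{-\sum Y_Q}\mid\F_t\bigr]\leq\exp\Bigl(-\tfrac12\sum\E[Y_Q\mid\F_t]\Bigr).
\]
The left-hand side has mean \(1-O(t^{-c})\). Adding the two classes, we get
\begin{equation}
\label{eq:conditional-error}
\E\Bigl[1\wedge\sum_Q\E\bigl[|V_Q-\widetilde V_Q|\bigm|\F_t\bigr]\Bigr]\leq Ct^{-c}.
\end{equation}

Put \(z_Q=\E[V_Q\mid\F_t]\). We have \(\mu^\circ(Q)\leq\|g\|_\infty e^{t-\sqrt2b}\nu_t(Q)\), and scaling gives \(\E(e^t\nu_t(Q))^{1/2}\leq Ct^{10}\). Therefore, deterministically,
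\[
|z_Q|\leq\sqrt{2|u|}\;\E\bigl[\mu^\circ(Q)^{1/2}\mid\F_t\bigr]=O(t^{-\infty}).
\]
By \eqref{eq:conditional-error}, it is likely that \(\sum|z_Q|\leq|u|Z_t^b(g)+1\leq t\). Since \(|1+z_Q|\leq1\), the product \(\prod(1+z_Q)\) is within \(\sum|z_Q|^2\) of \(\exp\sum z_Q\). The exponential is \(1\)-Lipschitz on the left half-plane, so \eqref{eq:exponent} and \eqref{eq:conditional-error} give
\begin{equation}
\label{eq:poisson}
\E\bigl|\E[e^{iu\Xi}\mid\F_t]-e^{dD\psi_\lambda(u)}\bigr|\leq Ct^{-c}.
\end{equation}

\smallskip
\noindent\emph{The constant.}
Let \(\varepsilon=u/\lambda\), and let \(\gamma=\int_0^\infty(\one_{\{y\leq1\}}-e^{-y})\,\dd y/y\) be Euler's constant. The L\'evy--Khintchine formula for \(\cL\) reads
\[
\int_0^\infty\bigl(e^{i\varepsilon y}-1-i\varepsilon y\one_{\{y\leq1\}}\bigr)\frac{\dd y}{y^2}=\psi(\varepsilon)+i(1-\gamma)\varepsilon .
\]
Consequently,
\begin{align*}
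\frac{\psi_\lambda(u)}\lambda
=\psi(\varepsilon)&+i\varepsilon\Bigl(1-\gamma+\int_0^\infty\bigl(L(y)-y\one_{\{y>1\}}\bigr)\frac{\dd y}{y^2}\Bigr)\\
&+\int_0^\infty\bigl(e^{i\varepsilon L(y)}-i\varepsilon L(y)-e^{i\varepsilon y}+i\varepsilon y\bigr)\frac{\dd y}{y^2}.
\end{align*}
Integration by parts shows that the coefficient of \(i\varepsilon\) in the first line is \(\kappa\). The bracket in the second line has modulus at most \(|\varepsilon|(y-L(y))\sqrt{2|\varepsilon|y}\), so that integral is \(O(|\varepsilon|^{3/2})\) by \eqref{eq:LH}. Since \(x=\lambda dD\varepsilon\), we conclude that
\[
dD\psi_\lambda(u)=\psi(x)+ix\bigl(\log(\lambda dD)+\kappa\bigr)+O\bigl(|x|\,|\varepsilon|^{1/2}\bigr).
\]
The error is \(O(t^{-1/4})\). With \eqref{eq:poisson}, this proves \eqref{eq:increment-law}.
\end{proof}

\subsection{The invariance principle for the auxiliary field}
\label{subsec:periodized}

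We first record the facts about \(S\) that we need. Iterated logarithm laws for completely asymmetric stable processes are classical \cite{Mijnheer}. We prove (iii) below to fix the constant.

\begin{lemma}
\label{lem:cauchy}
Almost surely, the following hold.
\begin{enumerate}
\item For all small \(x\) and all \(0\leq x'\leq x-x^{3/2}\), one has \(\Sigma(x)-\Sigma(x')\geq x-x'\).
\item For all small \(x\), one has \(0\leq\Sigma(x)\leq x\log^3(1/x)\).
\item \(\liminf_{x\downarrow0}\bigl(S(x)/x-\log x+\log\log\log(1/x)\bigr)=-1\).
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal inequality for the martingale \(e^{-sS(x)-xs\log s}\) gives
\begin{equation}
\label{eq:ville}
\PP\bigl(S(x)\leq-x\log s-z/s\text{ for some }x\geq0\bigr)\leq e^{-z}.
\end{equation}
Take \(s=4^j\) and \(z=j\). Apply \eqref{eq:ville} to the forward and backward increments of \(S\) from each of the \(2^j+1\) multiples of \(4^{-j}\) in \([0,2^{-j}]\). The failure probabilities are summable in \(j\). If \(2^{-j-1}\leq x\leq2^{-j}\) and \(x'\leq x-x^{3/2}\), one of these points lies in \([x',x]\). So, for large \(j\),
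\[
S(x)-S(x')\geq-2j(x-x')\log2-2j4^{-j}.
\]
On \((0,2^{-j}]\) the derivative of \(\Sigma-S\) is at least \(3j\log2-C\), and (i) follows. By the tail of \(\cL\), eventually \(\Sigma(2^{-j})\leq j^22^{-j}\). Together with (i), this gives (ii).

Fix \(\varepsilon>0\) and \(0<\rho<1\). Use \eqref{eq:ville} with \(z=(1+\varepsilon)\log j\) and \(s=z\rho^{-j-1}\). For large \(j\) and \(\rho^{j+1}\leq x\leq\rho^j\), it gives \(S(x)/x-\log x\geq-\log z+\log\rho-1\). Letting \(\varepsilon\downarrow0\) and \(\rho\uparrow1\) shows that the lower limit in (iii) is at least \(-1\).

For the converse put \(x_j=\exp(-j^{1+\varepsilon})\) and \(d_j=x_j-x_{j+1}\). Write \(S(x_j)-S(x_{j+1})=d_j(\cL_j+\log d_j)\), with independent Landau variables \(\cL_j\). We have \(x_{j+1}/x_j\leq e^{-j^\varepsilon}\), while \(|\cL_j|\) and \(|S(x_j)|/x_j\) grow at most polynomially in \(j\), almost surely. So \(S(x_j)/x_j-\log x_j=\cL_j+o(1)\). Under the tilt by \(e^{-s\cL}\), the variable \(\cL\) has mean \(-1-\log s\) and variance \(1/s\). Hence, for large \(s\),
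\[
\PP(\cL\leq-1-\log s+\varepsilon)\geq\tfrac12e^{-(1+\varepsilon)s}.
\]
Take \(s=(\log j)/(1+\varepsilon)\), apply the second Borel--Cantelli lemma, and let \(\varepsilon\downarrow0\).
\end{proof}

We use the following case of \cite[Theorem~1]{BP}. Let \((\xi_j)\) be real variables adapted to a filtration \((\mathcal G_j)\). Suppose that \(K_j\geq10^8\) and
\[
\E\bigl|\E[e^{ix\xi_j}\mid\mathcal G_{j-1}]-\E e^{ix\cL}\bigr|\leq\epsilon_j\qquad\text{for }|x|\leq K_j .
\]
Then, on an extension of the probability space, there are independent copies \(\cL_j\) of \(\cL\) such that, for every index after the first,
\begin{equation}
\label{eq:BP}
\PP(|\xi_j-\cL_j|\geq\beta_j)\leq\beta_j,
\qquad
\beta_j=\frac{16\log K_j}{K_j}+4\epsilon_j^{1/2}K_j+\PP\bigl(|\cL|>K_j/4\bigr).
\end{equation}

\begin{theorem}
\label{thm:auxiliary}
Let \(g\) be a positive continuous random function on \(\T\). Suppose that for every large \(t\) there is \(g_t\) such that \((\log^2t,g_t)\) is admissible at level \(t\) and
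\[
\PP\bigl(\|g-g_t\|_\infty>t^{-10}\bigr)\leq C/t .
\]
Then the conclusion of Theorem~\ref{thm:main} holds with \(gM\) in place of \(\Mc\).
\end{theorem}

\begin{proof}
Let \(c\) be the smallest of the absolute exponents in the probability bounds above. Fix \(p>200\) with \(cp\geq8\). For large \(j\), put
\[
t_j=j^p,\qquad x_j=a(t_j),\qquad d_j=x_j-x_{j+1}\asymp x_j/j .
\]
Apply \eqref{eq:apriori} and Propositions~\ref{prop:fourier} and~\ref{prop:increment} with \(t=t_j\), \(t'=t_{j+1}\) and the pair \((\log^2t_j,g_{t_j})\). By the Borel--Cantelli lemma, almost surely all the likely events occur for large \(j\), and \(\|gM-g_{t_j}M\|=O(t_j^{-10})\). From here on, constants in almost-sure bounds may be random.

Fourier coefficients and \(\Gamma_t\) are Lipschitz in total variation. So, up to constant factors in the error terms, \eqref{eq:apriori} for \(\Gamma_t\), \eqref{eq:fourier-upper}, \eqref{eq:fourier-lower} and \eqref{eq:increment-close} hold for the single measure \(\mu=gM\). We now let \(\Gamma_t\) and \(\Upsilon_t\) refer to this measure.

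Let \(\xi_j\) be the variable given by Proposition~\ref{prop:increment}. Apply \eqref{eq:BP} with \(\mathcal G_j=\F_{t_{j+1}}\), \(K_j=j^2\) and \(\epsilon_j=Cj^{-8}\). Then \(\beta_j=O(j^{-2}\log j)\), so almost surely
\[
\Upsilon_{t_j}-\Upsilon_{t_{j+1}}=d_j(\cL_j+\log d_j)+O(d_j/j).
\]
The variables \(d_j(\cL_j+\log d_j)\) have the joint law of the increments \(S(x_j)-S(x_{j+1})\). After a further extension we may assume that they are these increments. Sum over the indices from \(j\) onward, and use \(\Upsilon_{t_j}\to0\). This gives \(\Upsilon_{t_j}=S(x_j)+O(x_j/j)\), that is,
\begin{equation}
\label{eq:grid}
\frac{\Gamma_{t_j}}{\|\mu\|}=\Sigma(x_j)+O(x_j/j).
\end{equation}

Put \(\delta=1/p\), so that \(1/j\asymp x_j^{2\delta}\). Let \(m\geq n\) with \(n\) large, and choose \(j\) with \(t_{j+1}\leq\log m<t_{j+2}\). By \eqref{eq:fourier-upper}, \eqref{eq:grid} and Lemma~\ref{lem:cauchy}(ii),
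\[
\frac{|\widehat\mu(m)|}{\|\mu\|}\leq\Sigma(x_j)+x_jj^{-2/3}\leq\Sigma(x_j)+Ca_n^{1+4\delta/3}.
\]
Also \(x_j\leq a_n+Ca_n^{1+2\delta}\). Lemma~\ref{lem:cauchy}(i) then gives \(\Sigma(a_n+a_n^{1+\delta})\geq\Sigma(x_j)+\frac12a_n^{1+\delta}\). Since \(|\widehat\mu(-m)|=|\widehat\mu(m)|\), the upper bound in \eqref{eq:main} follows.

For the lower bound choose \(j\) with \(t_{j-1}<\log n\leq t_j\). Then \(x_j\geq a_n-Ca_n^{1+2\delta}\). In the same way, \eqref{eq:fourier-lower} gives
\[
\max_{n\leq m\leq2n}\frac{|\widehat\mu(m)|}{\|\mu\|}\geq\Sigma(x_j)-Ca_n^{1+4\delta/3}\geq\Sigma\bigl(a_n-a_n^{1+\delta}\bigr).\qedhere
\]
\end{proof}

\section{Transfer to circle fields with smooth remainder}
\label{sec:transfer}

We now realize \(\Mc\) as a constant multiple of \(gM\). In general \(g\) depends on \(X\), which is why Theorem~\ref{thm:auxiliary} allows such multipliers.

\subsection{A smooth covariance correction}

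We use the following facts from \cite[Section~6]{CCFG1}. The fields \(X_s\) converge in \(H^{-1}(\T)\), almost surely and in \(L^2\), to a stationary field \(X_*\). The \(n\)-th normalized Fourier coefficient of \(X_*-X_s\) has variance
\begin{equation}
\label{eq:spectrum}
\frac1{2\pi|n|}\int_0^{|n|e^{-s}}\widehat k(v)\,\dd v,
\end{equation}
which is read as \(e^{-s}\widehat k(0)/(2\pi)\) when \(n=0\). There is an independent smooth stationary Gaussian field \(Y\) such that \(X_*+Y\) satisfies \eqref{eq:covariance} with constant remainder. Its critical chaos, defined by mollification, is a deterministic multiple of \(e^{\sqrt2Y}M\) \cite[Proposition~6.8]{CCFG1}.

\begin{lemma}
\label{lem:decomposition}
Every field \(\phi\) satisfying \eqref{eq:covariance} has the law of \(X_*+Y_0-\mathsf AX_*\), where \(Y_0\) is a smooth centered Gaussian field independent of \(X\), and \(\mathsf A\) is an integral operator with smooth kernel.
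\end{lemma}

\begin{proof}
The covariance of \(\phi\) minus that of \(X_*\) is smooth. Its Hermitian matrix \((\mathsf D_{nm})\) in the Fourier basis is therefore rapidly decreasing. Let \(Y_2\) be an independent smooth stationary field with Fourier variances \(c_n=\sum_m|\mathsf D_{nm}|\). The matrix \(\operatorname{diag}(c_n)-\mathsf D\) is diagonally dominant, hence positive semidefinite. It is the covariance of a smooth field \(Y_1\), which we take independent of \(\phi\). Then \(\widetilde\phi=\phi+Y_1\) has the law of \(X_*+Y_2\).

The field \(\widetilde\phi\) is stationary. By \eqref{eq:spectrum} with \(s=0\), its \(n\)-th Fourier variance is at least \(c/(1+|n|)\). The cross-covariance of \(Y_1\) and \(\widetilde\phi\) is smooth. Regression on the Fourier coefficients of \(\widetilde\phi\) thus gives \(Y_1=\mathsf A\widetilde\phi+Y_3\), where \(\mathsf A\) has a rapidly decreasing matrix and \(Y_3\) is smooth and independent of \(\widetilde\phi\). So \(\phi=\widetilde\phi-\mathsf A\widetilde\phi-Y_3\). Replace \(\widetilde\phi\) by \(X_*+Y_2\), take \(Y_3\) independent of \((X,Y_2)\), and put \(Y_0=Y_2-\mathsf AY_2-Y_3\).
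\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The existence of the coupling depends only on the law of \(\phi\). So we may take \(\phi=X_*+Y_0-\mathsf AX_*\), with \(Y_0\) measurable with respect to \(\F_0\). The field \(\phi\) differs from \(X_*+Y\) by a smooth function, and their covariances differ by a smooth kernel. The ratio of their mollified chaos densities therefore converges uniformly. It follows that \(\Mc\) is a deterministic multiple of \(gM\), where
\[
\log g(\theta)=\sqrt2\,(Y_0-\mathsf AX_*)(\theta)-f(\theta,\theta).
\]
Define \(\widetilde g_t\) by the same formula with \(X_{\sqrt t}\) in place of \(X_*\). Then \(\log\widetilde g_t=\E[\log g\mid\F_{\sqrt t}]\). By \eqref{eq:spectrum},
\[
\E\|\log g-\log\widetilde g_t\|_\infty^2\leq C\,\E\|X_*-X_{\sqrt t}\|_{H^{-1}}^2\leq Ce^{-\sqrt t}.
\]
By Fernique's theorem and Jensen's inequality, \(\|\log\widetilde g_t\|_{C^1}\) has Gaussian tails uniformly in \(t\). It exceeds \((\log t)^{2/3}\) with probability \(O(t^{-\infty})\). Put \(g_t=1\) on that event and \(g_t=\widetilde g_t\) otherwise. Theorem~\ref{thm:auxiliary} now applies.
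\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put \(\cL(a)=S(a)/a-\log a\), which has the Landau law. By \eqref{eq:Sigma},
\begin{equation}
\label{eq:Sigma-scaled}
\frac{\Sigma(a)}a=\cL(a)+\log\frac1{\pi a^2}+1+\kappa,
\qquad
\log\frac1{\pi a_n^2}=\log\log n .
\end{equation}

(i) The quotients \((\Sigma(a\pm a^{1+\delta})-\Sigma(a))/a\) tend to zero in probability as \(a\downarrow0\). By \eqref{eq:main}, so does \(\mathcal X_n-\cL(a_n)-1-\kappa\). For \(a\leq a'\), the variable \(\cL(a)\) is independent of the increments of \(S\) after time \(a'\), and these increments generate \(\sigma(S)\) as \(a'\downarrow0\). Hence
\[
\E[V\varphi(\cL(a_n))]\longrightarrow\E V\;\E\varphi(\cL)
\]
for every bounded continuous \(\varphi\) and every bounded \(\sigma(S)\)-measurable \(V\). Conditioning on \(S\) extends this to all bounded random variables \(V\), which proves (i).

(ii) We have \(\log\log\log(1/a_n)=\log\log\log\log n+o(1)\). The lower bound in \eqref{eq:main}, with \eqref{eq:Sigma-scaled} and Lemma~\ref{lem:cauchy}(iii), shows that the lower limit is at least \(\kappa\). Conversely, let \(x_j\downarrow0\) realize the lower limit in Lemma~\ref{lem:cauchy}(iii). Choose integers \(n_j\) with \(a_{n_j}=x_j-3x_j^{1+\delta}+O(x_j^2)\). By \eqref{eq:main} and Lemma~\ref{lem:cauchy}(i), \(\cR(n_j)\leq\Sigma(x_j)\) for large \(j\). Dividing by \(a_{n_j}\) gives the reverse inequality.

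(iii) Put \(n_j=\lceil\exp(4^j/\pi)\rceil\), so that \(a_{n_j}\sim2^{-j}\). By \eqref{eq:main} and Lemma~\ref{lem:cauchy}(i), for large \(j\),
\begin{equation}
\label{eq:dyadic}
\cR(n_{j+1})\leq\Sigma(2^{-j})\leq\cR^\circ(n_{j-1}).
\end{equation}
For \(n_{j-1}\leq n\leq n_{j+2}\), we have \(\sqrt{\log n}\asymp2^j\) and \(j\leq\log\log n\leq2j\).

If the integral converges, then \(\Psi(j)/j\to\infty\). The tail of \(\cL\), \eqref{eq:Sigma-scaled} and the Borel--Cantelli lemma give \(2^j\Sigma(2^{-j})=o(\Psi(j))\). By the first inequality in \eqref{eq:dyadic}, the upper limit is zero.

Suppose that the integral diverges. The variables \(2^{j+1}(\Sigma(2^{-j})-\Sigma(2^{-j-1}))\) are independent, and for large \(j\) each is a Landau variable plus a positive constant. For every integer \(K\), they therefore exceed \(K\Psi(2j)\) infinitely often, almost surely. Since \(\Sigma(2^{-j-1})\geq0\) eventually, the second inequality in \eqref{eq:dyadic} shows that the upper limit is infinite.
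\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
E.~A\"{\i}d\'ekon and Z.~Shi,
\emph{The Seneta--Heyde scaling for the branching random walk},
Ann. Probab. \textbf{42} (2014), 959--993.

\bibitem{AH}
L.-P.~Arguin and J.~Hamdan,
\emph{On the Fourier coefficients of critical Gaussian multiplicative chaos},
arXiv:2510.24424.

\bibitem{BP}
I.~Berkes and W.~Philipp,
\emph{Approximation theorems for independent and weakly dependent random vectors},
Ann. Probab. \textbf{7} (1979), 29--54.

\bibitem{CCFG1}
Y.~Cai, B.~Chen, X.~Fang and F.~Guo,
\emph{Critical Gaussian multiplicative chaos on the circle is Rajchman},
arXiv:2608.28328.

\bibitem{CCFG2}
Y.~Cai, B.~Chen, X.~Fang and F.~Guo,
\emph{Fourier asymptotics of critical Gaussian multiplicative chaos on the circle},
arXiv:2610.05985.

\bibitem{DRSV1}
B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas,
\emph{Critical Gaussian multiplicative chaos: convergence of the derivative martingale},
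Ann. Probab. \textbf{42} (2014), 1769--1808.

\bibitem{DRSV2}
B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas,
\emph{Renormalization of critical Gaussian multiplicative chaos and KPZ relation},
Comm. Math. Phys. \textbf{330} (2014), 283--330.

\bibitem{GV}
C.~Garban and V.~Vargas,
\emph{Harmonic analysis of Gaussian multiplicative chaos on the circle},
arXiv:2311.04027.

\bibitem{GS}
A.~Granville and K.~Soundararajan,
\emph{Extreme values of \(|\zeta(1+it)|\)},
arXiv:math/0501232.

\bibitem{MP}
P.~Maillard and M.~Pain,
\emph{1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale},
Ann. Probab. \textbf{47} (2019), 2953--3002.

\bibitem{Mijnheer}
J.~L.~Mijnheer,
\emph{Sample Path Properties of Stable Processes},
Mathematical Centre Tracts 59, Mathematisch Centrum, Amsterdam, 1975.

\bibitem{RY}
D.~Revuz and M.~Yor,
\emph{Continuous Martingales and Brownian Motion},
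3rd ed., Springer, Berlin, 1999.

\bibitem{WongTail}
M.~D.~Wong,
\emph{Tail universality of critical Gaussian multiplicative chaos},
arXiv:1912.02755.

\bibitem{WongPV}
M.~D.~Wong,
\emph{Power variations of critical Gaussian multiplicative chaos and their spectral applications},
arXiv:2609.35681.

\end{thebibliography}

\end{document}
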